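\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Exponential attractors on rough domains]{A short construction of exponential attractors for reaction-diffusion equations on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

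\keywords{Reaction-diffusion equation, nonlocal Robin boundary conditions, rough domains, exponential attractor, Dirichlet form}

\begin{abstract}
Gal and Warma proved that a semilinear reaction-diffusion equation with nonlocal Robin boundary conditions on a rough domain has an exponential attractor of finite fractal dimension in $L^\infty$. We give a short proof that treats weak and strong solutions together. Solutions are dominated pointwise by the linear heat flow, and their regularity follows by comparing $u(\rho t)$ with $u(t)$. Over a short time, the nonlinear flow differs from one compact linear operator on $L^\infty$ by a contraction. The attractor is then the closure of countably many orbits. The proof uses no Moser iteration, Galerkin or Yosida approximation, Aubin--Lions lemma, or abstract existence theorem for attractors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

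A dissipative parabolic equation is expected to retain only finitely many degrees of freedom as time goes to infinity. One precise form of this expectation is the existence of an exponential attractor \cite{EFNT}. This is a compact, semi-invariant set of finite fractal dimension that attracts bounded sets at an exponential rate. When the domain has cusps or a fractal boundary, such a set must be constructed without the usual elliptic regularity and Sobolev embeddings.

Gal and Warma \cite{GW} did this for the problem
\begin{align}
\partial_t u-\Delta u+f(u)&=0 &&\text{in }\Omega\times(0,\infty),\label{pde}\\
\partial_\nu u\,d\sigma+(u+\Theta_\mu(u))\,d\mu&=0 &&\text{on }\partial\Omega\times(0,\infty),\label{bc}\\
u(0)&=u_0 &&\text{in }\Omega.\label{ic}
\end{align}
Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain, $\sigma=\mathcal H^{N-1}|_{\partial\Omega}$, $\mu$ is a regular Borel measure on $\partial\Omega$, and $\Theta_\mu$ is a fractional diffusion operator on the boundary. Condition \eqref{bc} is interpreted through the bilinear form \eqref{form} below. Their main results, \cite[Theorems 4.7 and 4.11]{GW}, give exponential attractors for the semigroup $\cS(t)$ of weak solutions on $L^2(\Omega)$ and for the semigroup $\cT(t)$ of strong solutions on $L^\infty(\Omega)$.

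The proof in \cite{GW} has several layers. An Alikakos--Moser iteration gives global existence, and is used again for the $L^2$--$L^\infty$ smoothing of solutions and of their differences. Time regularity comes from a theorem on accretive operators, proved by Yosida approximation. A Galerkin scheme bounds the energy. The abstract theorem of \cite{EZ}, applied with a compact embedding between spaces of trajectories, then gives a discrete attractor in $L^2$. This is finally transferred to continuous time and to $L^\infty$. Iteration is also the route to $L^\infty$ absorbing sets in the recent paper \cite{Pe} on Neumann problems in Jones domains.

Our goal is a shorter proof of both results, which we combine in Theorem \ref{main}. Let $P_t$ be the semigroup of the linear problem. The proof rests on three observations.
\begin{enumerate}
\item[(1)] Positivity of $P_t$ gives the pointwise bounds
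\[
|u(t)|\le e^{Ct}(P_t|u_0|+Ct),\qquad |u(t)-v(t)|\le e^{Ct}P_t|u_0-v_0|.
\]
They yield global existence, both smoothing estimates, and the passage from $\cT$ to $\cS$.
\item[(2)] Gronwall's inequality, applied to $u(\rho t)-u(t)$, shows that bounded solutions are Lipschitz in time away from $t=0$. They are therefore bounded there in the domain of the generator.
\item[(3)] For small $\tau$, the map $\cT(\tau)-P_\tau$ has Lipschitz constant $1/4$ on an absorbing subset of $L^\infty$. One finite covering of the image of the unit ball under $P_\tau$ therefore serves at every point and every scale. The attractor can then be written down directly, in $L^\infty$ and in continuous time.
\end{enumerate}

Each of these devices has precedents, and our contribution is to show that together they suffice. The bounds in (1) are an integrated form of Kato's inequality. Comparison with a linear problem was used to bound attractors in $L^\infty$ by Arrieta, Carvalho and Rodr\'{\i}guez-Bernal \cite{ACR}. The smoothing of $P_t$ is known \cite{Dan,W}, and we reprove it by Nash's argument \cite{Na}. Observation (2) is a difference-quotient version of the time-scaling arguments of B\'enilan and Crandall \cite{BC} and Angenent \cite{An}. Compact perturbations of contractions are a classical source of finite dimensionality \cite{Ma,CLR} and of exponential attractors \cite{DN,EMZ}. In (3) the compact part is a single linear operator, so we need neither a linearization of the flow nor a splitting into low and high modes. Building an attractor from the orbits of finite nets goes back to \cite{EFNT,EMZ}. Our count is a continuous-time version of the one behind the covering criterion of Pra\v z\'ak \cite{Pr} and of Czaja and Sonner \cite[Section 2]{CS}.

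The following special cases correspond to Theorems (A) and (B) of \cite{GW}, and apply for example to the Koch snowflake. In both, $\Omega$ has the $W^{1,2}$-extension property and $\mu=\mathcal H^d|_{\partial\Omega}$ with $N-2<d<N$. Conditions (H1)--(H3) are stated at the beginning of Section \ref{wel}.

\begin{theorem*}[A]
If $f$ satisfies {\rm(H2)} and {\rm(H3)}, then $(\cS(t),L^2(\Omega))$ is a gradient system with an exponential attractor and a global attractor of finite fractal dimension.
\end{theorem*}

\begin{theorem*}[B]
If $f$ satisfies {\rm(H1)}, then the same is true of $(\cT(t),L^\infty(\Omega))$.
\end{theorem*}

We obtain slightly more than is stated in \cite{GW}. The attractor for weak solutions is bounded in the domain of the generator, and the measure $\mu=0$ is allowed. Two assertions of \cite{GW} about the $L^\infty$ norm cannot hold literally at $t=0$. Remarks \ref{zero1} and \ref{zero2} explain why and give their correct form.

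The paper is organized as follows. Section \ref{prelim} treats the linear problem. Section \ref{wel} constructs the two semigroups, using (1) and (2). Section \ref{att} uses (3) to construct the attractors, and Section \ref{sum} comments on the scope of the argument. The Appendix proves two standard facts that concern only the formulation of the problem.

\section{Preliminaries}\label{prelim}

All functions are real valued. We write $L^r=L^r(\Omega)$, with norm $\|\cdot\|_r$, and $(u,v)=\int_\Omega uv\,dx$. The letter $C$ denotes constants that depend only on the data $\Omega,\mu,\Theta_\mu,f$ and on any arguments displayed.

\subsection{The nonlocal Robin Laplacian}

Let $\Gamma_\mu$ be the set of points of $\partial\Omega$ that have a neighborhood of finite $\mu$-measure. Fix $\alpha\in(0,1)$ and put
\begin{equation}\label{form}
\begin{split}
\cA(u,v)={}&\int_\Omega\nabla u\cdot\nabla v\,dx+\int_{\partial\Omega}uv\,d\mu\\
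&+\iint_{\Gamma_\mu\times\Gamma_\mu}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N-1+2\alpha}}\,d\mu_x\,d\mu_y .
\end{split}
\end{equation}
The last term defines $\Theta_\mu$. Let $W$ consist of all $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ with $\cA(u,u)<\infty$. Let $V$ be its completion for the norm $\|u\|_V^2=\cA(u,u)+\|u\|_2^2$. This space is denoted by $\mathcal V^{1,2}_\Theta(\Omega,\partial\Omega,\mu)$ in \cite{GW}.

The \emph{relative capacity} of $Z\subset\overline\Omega$ is the infimum of $\|h\|^2_{W^{1,2}(\Omega)}$ over all $h$ in the $W^{1,2}$-closure of $W^{1,2}(\Omega)\cap C(\overline\Omega)$ such that $h\ge1$ a.e.\ on $\Omega\cap O$ for some open set $O\supset Z$. We assume the following throughout.

\begin{enumerate}
\item[\textbf{(H0)}] Borel subsets of $\Gamma_\mu$ of relative capacity zero are $\mu$-null, and there are $q>1$ and $C_S>0$ such that
\begin{equation}\label{sob}
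\|u\|_{2q}^2\le C_S\|u\|_V^2\qquad\text{for all }u\in W.
\end{equation}
\end{enumerate}

\begin{remark}\label{setting}
This is the setting of \cite{GW}. The first condition is the admissibility required in their hypothesis (H$_\mu$), whose other half, excluding $\mu=0$, we do not need. The second is the embedding on which \cite[Theorem 2.15 and Sections 3--4]{GW} rest. For $\mu\ne\sigma$ it is assumed there. For $\mu=\sigma$ it is Maz'ya's inequality, valid on every bounded domain with $q=N/(N-1)$ \cite[Corollary 2.11.2]{MP}.

If $\Omega$ has the $W^{1,2}$-extension property and $\mu=\mathcal H^d|_{\partial\Omega}$ with $N-2<d<N$, then the first condition holds by \cite[Lemma 4.7]{W}, and the second by Sobolev's inequality in $\mathbb R^N$.
\end{remark}

The first condition in (H0) makes the natural map $V\to L^2$ injective (Lemma \ref{closable}), so $\cA$ is a densely defined closed form on $L^2$. Let $A\ge0$ be the associated self-adjoint operator, and let $P_t=e^{-tA}$. By definition, \eqref{pde}--\eqref{bc} is the equation $u'+Au+f(u)=0$.

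The truncation $u\mapsto\max\{0,\min\{u,1\}\}$ preserves $W$ and increases none of the three terms of $\cA(u,u)$. The Beurling--Deny criterion states that the semigroup of a closed symmetric form with such a core is positivity preserving and satisfies $P_t1\le1$ \cite[Theorems 1.4.1 and 3.1.1]{FOT}. Consequently $P_t$ is a contraction semigroup on $L^r$ for $1\le r\le\infty$, strongly continuous for $r<\infty$ \cite[Theorem 1.4.1]{Dav}.

\subsection{The linear semigroup}

Put $\gamma=q/(2(q-1))$. H\"older's inequality and \eqref{sob} give the Nash inequality
\begin{equation}\label{nash}
\|v\|_2^{2+1/\gamma}\le\|v\|_{2q}^2\|v\|_1^{1/\gamma}\le C_S\|v\|_V^2\|v\|_1^{1/\gamma},\qquad v\in V.
\end{equation}

\begin{lemma}\label{linear}
For $t>0$, the operator $P_t$ is compact from $L^2$ to $L^\infty$, and
\begin{equation}\label{ultra}
\|P_tv\|_\infty\le Ce^tt^{-\gamma}\|v\|_2 .
\end{equation}
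\end{lemma}

\begin{proof}
Let $v\in L^2$ with $\|v\|_1=1$, and let $y(t)=\|e^{-t}P_tv\|_2^2$. Since $\|P_tv\|_1\le1$, inequality \eqref{nash} gives
\[
y'=-2\|e^{-t}P_tv\|_V^2\le-2C_S^{-1}y^{1+1/(2\gamma)} .
\]
Hence $y(t)\le(\gamma C_S/t)^{2\gamma}$. This bounds $P_t$ from $L^1$ to $L^2$, and \eqref{ultra} follows by duality.

Let $K=Ce^tt^{-\gamma}$ and let $v_1,\dots,v_n$ be orthonormal. Outside one null set, $|\sum a_jP_tv_j(x)|\le K|a|$ for all $a\in\mathbb Q^n$. Thus $\sum|P_tv_j(x)|^2\le K^2$, and $\sum\|P_tv_j\|_2^2\le K^2|\Omega|$. So $P_t$ is Hilbert--Schmidt on $L^2$, and $P_t=P_{t/2}P_{t/2}$ is compact from $L^2$ to $L^\infty$.
\end{proof}

In particular, $L^2$ has an orthonormal basis of eigenfunctions $e_j\in D(A)\cap L^\infty$ of $A$, with eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots\to\infty$. Given $g\in C([0,T];L^2)$, we call $w\in C([0,T];L^2)$ a \emph{mild solution} of $w'+Aw=g$ if
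\begin{equation}\label{duhamel}
w(t)=P_tw(0)+\int_0^tP_{t-s}g(s)\,ds,
\end{equation}
the integral being taken in $L^2$. Equivalently, $(w,e_j)'+\lambda_j(w,e_j)=(g,e_j)$ for every $j$. Hence $e^{kt}w$ is a mild solution with right-hand side $e^{kt}(kw+g)$.

\begin{lemma}\label{dom}
Let $w$ be a mild solution of $w'+Aw=g$. Suppose that, for some constants $k,\ell,c\ge0$,
\[
|g|\le k|w|+c\qquad\text{and}\qquad g\sgn w\le\ell|w|+c .
\]
Then $|w(t)|\le e^{\ell t}(P_t|w(0)|+ct)$. In particular, the bound does not depend on $k$.
\end{lemma}

\begin{proof}
The function $z(t)=e^{\ell t}P_t|w(0)|+c\int_0^te^{\ell s}P_s1\,ds$ is a mild solution of $z'+Az=\ell z+c$. The hypotheses give $|kw+g|\le(k+\ell)|w|+c$. Write \eqref{duhamel} for $e^{kt}w$ and for $e^{kt}z$. By the positivity of $P_t$, the function $y=e^{kt}(|w|-z)$ satisfies
\[
y(t)\le(k+\ell)\int_0^tP_{t-s}\,y^+(s)\,ds .
\]
Thus $\|y^+(t)\|_2\le(k+\ell)\int_0^t\|y^+(s)\|_2\,ds$, and $y^+=0$ by Gronwall's inequality. So $|w|\le z$, and the claim follows from $P_s1\le1$.
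\end{proof}

\section{Well-posedness and regularity}\label{wel}

Let $f\in C^1(\mathbb R)$. We use the hypotheses of \cite{GW}, with the same labels.
\begin{enumerate}
\item[\textbf{(H1)}] $\liminf_{|s|\to\infty}f(s)/s>-\lambda_1$.
\item[\textbf{(H2)}] $c_1|s|^p-c_2\le f(s)s\le c_3|s|^p+c_4$ on $\mathbb R$, for some $p>1$ and $c_1,\dots,c_4>0$.
\item[\textbf{(H3)}] $f'\ge-\ell$ on $\mathbb R$, for some $\ell\ge0$.
\end{enumerate}
In \cite{GW}, condition (H1) is phrased with a Sobolev--Poincar\'e constant in place of $\lambda_1$. Our choice is the largest constant with $\lambda_1\|v\|_2^2\le\cA(v,v)$ on $V$. No larger one is possible, since $f(s)=-\lambda_1s$ has a whole line of equilibria.

Each of (H1) and (H2) implies that, for some $c\ge|f(0)|$,
\begin{equation}\label{sign}
-f(s)\sgn s\le\lambda_1|s|+c,\qquad s\in\mathbb R .
\end{equation}

\begin{definition}\label{strongdef}
A \emph{strong solution} is a function $u\in C([0,\infty);L^2)$ that is bounded on $(0,T)\times\Omega$ for each $T$, is locally Lipschitz from $(0,\infty)$ to $L^2$, and satisfies $u(t)\in D(A)$ and $u'+Au+f(u)=0$ for a.e.\ $t$.
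\end{definition}

Taking the inner product with $u$, we see that a strong solution satisfies
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|u\|_2^2+\cA(u,u)+(f(u),u)=0\qquad\text{for a.e.\ }t>0 .
\end{equation}

\begin{definition}\label{weakdef}
Assume (H2) and let $p'=p/(p-1)$. A \emph{weak solution} is a weakly continuous function $u:[0,\infty)\to L^2$ with the following properties, for every $T>0$:
\begin{itemize}
\item $u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)\cap L^p((0,T)\times\Omega)$;
\item $u'\in L^2(0,T;V^*)+L^{p'}((0,T)\times\Omega)$;
\item $\langle u',\xi\rangle+\cA(u,\xi)+(f(u),\xi)=0$ for all $\xi\in V\cap L^p$ and a.e.\ $t$;
\item identity \eqref{energy} holds in integrated form on $[0,T]$.
\end{itemize}
\end{definition}

\subsection{Strong solutions}

\begin{theorem}\label{strong}
Assume {\rm(H1)} or {\rm(H2)}. Every $u_0\in L^\infty$ is the initial value of a unique strong solution $u(t)=\cT(t)u_0$, and
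\begin{equation}\label{size}
|u(t)|\le e^{\lambda_1t}(P_t|u_0|+ct).
\end{equation}
If $u,v$ are strong solutions, $\ell\ge0$, and $f'\ge-\ell$ on an interval containing their values up to time $t$, then
\begin{equation}\label{diff}
|u(t)-v(t)|\le e^{\ell t}P_t|u(0)-v(0)| .
\end{equation}
Finally, if $|u|\le R$ on $[0,T)\times\Omega$, where $T\le\infty$, then
\begin{equation}\label{reg}
\|Au(t)\|_2+\frac{\|u(t+h)-u(t)\|_\infty}{h}\le C(R,\delta)\qquad\text{for }0<\delta\le t<t+h<T .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1} (Mild solutions). For $m>0$, the function $f_m(s)=f(\max\{-m,\min\{s,m\}\})$ is globally Lipschitz and satisfies \eqref{sign}. Picard iteration in $C([0,T];L^2)$, for any finite $T$, gives a unique mild solution of $u'+Au=-f_m(u)$ with $u(0)=u_0$. By Lemma \ref{dom} it satisfies \eqref{size}, so it is bounded on $[0,T]\times\Omega$ independently of $m$. For large $m$ it therefore solves the original equation on $[0,T]$.

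Two bounded mild solutions with the same initial value solve a common truncated problem, so they coincide. Strong solutions are mild, as one sees by testing with $e_j$, so they too are unique. Estimate \eqref{diff} is Lemma \ref{dom} for $w=u-v$, with $c=0$.

\emph{Step 2} (Dilation of time). Let $u$ be the mild solution, with $|u|\le R$ on $[0,T)\times\Omega$, and let $L$ be a Lipschitz constant of $f$ on $[-R,R]$. We may assume $\delta\le1$. Put $\rho=1+h/\delta$, where $\delta+h<T$. For $0\le t\le\delta$, a change of variables in \eqref{duhamel} gives
\begin{align*}
u(\rho t)-u(t)={}&(P_{\rho t}-P_t)u_0-\int_0^t\bigl(\rho P_{\rho(t-s)}-P_{t-s}\bigr)f(u(\rho s))\,ds\\
&-\int_0^tP_{t-s}\bigl[f(u(\rho s))-f(u(s))\bigr]\,ds .
\end{align*}
Since $0\le e^{-x}-e^{-\rho x}\le\rho-1$ for $x\ge0$, the operator $P_{\rho s}-P_s$ has norm at most $\rho-1$ on $L^2$, for every $s\ge0$. Hence
\[
\|u(\rho t)-u(t)\|_2\le C(R)(\rho-1)+L\int_0^t\|u(\rho s)-u(s)\|_2\,ds .
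\]
Gronwall's inequality gives $\|u(\delta+h)-u(\delta)\|_2\le C(R)h/\delta$. Applying this to the translates of $u$, we get
\begin{equation}\label{lip2}
\|u(t+h)-u(t)\|_2\le C(R)h/\delta,\qquad \delta\le t<t+h<T .
\end{equation}
For $t\ge2\delta$, estimates \eqref{diff}, \eqref{ultra} and \eqref{lip2} now yield
\[
\|u(t+h)-u(t)\|_\infty\le C(R,\delta)\|u(t-\delta+h)-u(t-\delta)\|_2\le C(R,\delta)h .
\]
Replacing $\delta$ by $\delta/2$ bounds the second term in \eqref{reg}.

\emph{Step 3} (The equation). By \eqref{duhamel},
\[
\frac{u(t)-P_hu(t)}{h}=-\frac{u(t+h)-u(t)}{h}-\frac1h\int_0^hP_{h-s}f(u(t+s))\,ds .
\]
For $t\ge\delta$ the right-hand side is bounded in $L^2$ by $C(R,\delta)$. Let $h\downarrow0$. Fatou's lemma in the basis $(e_j)$ gives $u(t)\in D(A)$ and $\|Au(t)\|_2\le C(R,\delta)$. By \eqref{lip2}, $u$ is differentiable in $L^2$ at almost every $t$, and at such $t$ the identity becomes $Au=-u'-f(u)$ in the limit.
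\end{proof}

By uniqueness, $\cT(t)$ is a semigroup. By \eqref{size} and \eqref{diff}, each $\cT(t)$ is Lipschitz on bounded subsets of $L^\infty$.

\begin{remark}\label{zero1}
By \eqref{energy} and \eqref{reg}, a strong solution lies in $L^2(0,T;V)\cap C((0,T];L^\infty)$, with $u'\in L^2(0,T;V^*)$. In \cite[Definition 3.3]{GW}, continuity in $L^\infty$ is required at $t=0$ as well. Since $\|u(t)-P_tu_0\|_\infty=O(t)$, this holds exactly when $P_tu_0\to u_0$ uniformly. It fails if $u_0$ is the indicator function of a small ball, because $P_tu_0$ is continuous in $\Omega$ for $t>0$. This is why Definition \ref{strongdef} asks only for continuity in $L^2$ at $t=0$.
\end{remark}

\subsection{Weak solutions}

\begin{theorem}\label{weak}
Assume {\rm(H2)} and {\rm(H3)}. Every $u_0\in L^2$ is the initial value of a unique weak solution $u(t)=\cS(t)u_0$. These solutions belong to $C([0,\infty);L^2)$ and satisfy \eqref{size} and \eqref{diff}. The semigroup $\cS(t)$ coincides with $\cT(t)$ on $L^\infty$, and maps $L^2$ into $L^\infty$ for $t>0$.
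\end{theorem}

\begin{proof}
By (H3) and \eqref{diff}, $\cT(t)$ has Lipschitz constant $e^{\ell t}$ for the $L^2$ norm. It therefore extends by density to a semigroup $\cS(t)$ on $L^2$ with continuous orbits, and \eqref{size} and \eqref{diff} pass to the limit. By \eqref{size} and \eqref{ultra}, $u(\delta)\in L^\infty$ for every $\delta>0$, so $u(\delta+\cdot)$ is a strong solution.

Integrate \eqref{energy} over $(\delta,T)$ and let $\delta\downarrow0$. The lower bound in (H2) gives $u\in L^2(0,T;V)\cap L^p((0,T)\times\Omega)$, and the upper bound then gives $f(u)\in L^{p'}((0,T)\times\Omega)$. The energy identity on $[0,T]$ and the required regularity of $u'=-Au-f(u)$ follow. Uniqueness is the usual energy estimate, recalled in Lemma \ref{unique}.
\end{proof}

\section{Finite dimensional attractors}\label{att}

We write $\dist_r$ for the distance in $L^r$. The \emph{fractal dimension} of $K\subset L^\infty$ is
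\[
\limsup_{\varepsilon\downarrow0}\frac{\log N_\varepsilon(K)}{\log(1/\varepsilon)},
\]
where $N_\varepsilon(K)$ is the least number of sets of diameter at most $\varepsilon$ that cover $K$. In this section, all diameters and closures are taken in $L^\infty$. We can now state the main theorem.

\begin{theorem}\label{main}
Assume {\rm(H0)}, and either {\rm(H1)} or {\rm(H2)}. There are a nonempty set $\cE\subset L^\infty$, a number $\beta>0$ and a nondecreasing function $Q$ such that:
\begin{enumerate}
\item[(i)] $\cE$ is bounded in $D(A)$ and in $V$;
\item[(ii)] $\cT(t)\cE\subset\cE$ for all $t\ge0$;
\item[(iii)] $\cE$ is compact and has finite fractal dimension in $L^\infty$, hence also in $L^2$;
\item[(iv)] $\dist_\infty(\cT(t)u_0,\cE)\le Q(\|u_0\|_\infty)e^{-\beta t}$ for all $u_0\in L^\infty$ and $t\ge0$.
\end{enumerate}
If {\rm(H2)} and {\rm(H3)} hold, the same set is an exponential attractor for $\cS(t)$:
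\begin{enumerate}
\item[(v)] $\cS(t)\cE\subset\cE$ for $t\ge0$, and for all $u_0\in L^2$,
\begin{align*}
\dist_\infty(\cS(t)u_0,\cE)&\le Q(\|u_0\|_2)(1+t^{-\gamma})e^{-\beta t}, && t>0,\\
\dist_2(\cS(t)u_0,\cE)&\le Q(\|u_0\|_2)e^{-\beta t}, && t\ge0 .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{zero2}
In \cite[Theorem 4.7]{GW}, the first estimate in (v) is written for all $t\ge0$ without the factor $1+t^{-\gamma}$. Some factor that is singular at $t=0$ is necessary. Indeed, $\cE$ is bounded in $L^\infty$, while $\|\cS(t)u_0\|_\infty\to\infty$ as $t\downarrow0$ whenever $u_0\in L^2\setminus L^\infty$. On each interval $[\delta,\infty)$ with $\delta>0$, the factor can be absorbed into $Q$.
\end{remark}

Let $\cN=\{v\in D(A)\cap L^\infty:Av+f(v)=0\}$ be the set of equilibria. For $v\in V\cap L^\infty$ put
\[
\cL(v)=\frac12\cA(v,v)+\int_\Omega F(v)\,dx,\qquad F(s)=\int_0^sf(y)\,dy .
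\]

\begin{corollary}\label{global}
Under the assumptions of Theorem \ref{main}, $\cT(t)$ has a global attractor $\cG\subset\cE$. That is, $\cG$ is compact, $\cT(t)\cG=\cG$ for $t\ge0$, and $\cG$ attracts bounded sets in the metric of $L^\infty$. Under {\rm(H2)} and {\rm(H3)}, it also attracts bounded subsets of $L^2$ under $\cS(t)$, in the same metric.

Along strong solutions, $\cL(u)$ is locally Lipschitz for $t>0$, and $\frac{d}{dt}\cL(u)=-\|u'\|_2^2$ a.e. The attractor $\cG$ is the unstable set of $\cN$: it is the union of the complete orbits that approach $\cN$ as $t\to-\infty$.
\end{corollary}

In view of Remark \ref{setting}, these statements contain Theorems (A) and (B). Their proof takes two lemmas, both under the assumptions of Theorem \ref{main}. The first provides an absorbing set.

\begin{lemma}\label{absorb}
There is a nonempty set $\cB$, bounded in $L^\infty\cap D(A)$, such that $\cT(t)\cB\subset\cB$ for $t\ge0$, and
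\begin{align}
&\cT(t)u_0\in\cB&&\text{for }u_0\in L^\infty,\ t\ge\|u_0\|_2^2+2,\label{entry}\\
&\|\cT(t)v-\cT(s)v\|_\infty\le C|t-s|&&\text{for }v\in\cB,\ s,t\ge0.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
We claim that there is $r>0$ such that every $v\in V\cap L^\infty$ with
\begin{equation}\label{small}
\cA(v,v)+(f(v),v)\le1
\end{equation}
satisfies $\|v\|_2<r$. Under (H1), we have $f(s)s\ge-\lambda s^2-C$ for some $\lambda<\lambda_1$, so \eqref{small} gives $(\lambda_1-\lambda)\|v\|_2^2\le C$. Under (H2), we have $f(s)s\ge|s|-C$, so \eqref{small} gives $\cA(v,v)+\|v\|_1\le C$. Then $\|v\|_2^{2+1/\gamma}\le C(1+\|v\|_2^2)$ by \eqref{nash}. This proves the claim in both cases.

By \eqref{energy}, it follows that $\frac{d}{dt}\|u\|_2^2\le-2$ at almost every time when $\|u\|_2\ge r$. Hence the set $B=\{v\in L^\infty:\|v\|_2\le r\}$ is semi-invariant, and contains $\cT(t)u_0$ for $t\ge\|u_0\|_2^2$. The semi-invariant set $\cT(1)B$ is bounded in $L^\infty$, by \eqref{size} and \eqref{ultra}. Now take $\cB=\cT(2)B$, and apply \eqref{reg} with $\delta=1$ to the orbits that start in $\cT(1)B$.
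\end{proof}

Let $R$ bound the $L^\infty$ norm on $\cB$, let $L>0$ be a Lipschitz constant of $f$ on $[-R,R]$, and define $\tau$ by
\[
e^{L\tau}=5/4 .
\]
By Lemma \ref{linear}, $P_\tau$ is compact on $L^\infty$. So the image under $P_\tau$ of the closed unit ball of $L^\infty$ is the union of a finite number $M$ of sets of diameter at most $1/4$.

\begin{lemma}\label{cover}
For $n\ge0$, the set $\cB_n=\cT(n\tau)\cB$ is the union of at most $M^n$ sets of diameter at most $2R\,2^{-n}$.
\end{lemma}

\begin{proof}
Let $u,v\in\cB$ and $w(t)=\cT(t)u-\cT(t)v$. By \eqref{duhamel},
\[
\|w(t)-P_tw(0)\|_\infty\le L\int_0^t\|w(s)\|_\infty\,ds .
\]
Gronwall's inequality gives $\|w(t)\|_\infty\le e^{Lt}\|w(0)\|_\infty$. Inserting this on the right, we find
\begin{equation}\label{key}
\|\cT(\tau)u-\cT(\tau)v-P_\tau(u-v)\|_\infty\le\tfrac14\|u-v\|_\infty .
\end{equation}
A subset of $\cB$ of diameter at most $d$ lies in a closed ball of radius $d$. Since $P_\tau$ is linear, the subset splits into at most $M$ parts whose images under $P_\tau$ have diameter at most $d/4$. By \eqref{key}, their images under $\cT(\tau)$ have diameter at most $d/2$. These images lie in $\cB$, so the lemma follows by induction.
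\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Form $X_n\subset\cB_n$ by choosing one point in each nonempty set given by Lemma \ref{cover}, and define
\[
\cE=\overline{\{\cT(t)x:\ t\ge0,\ x\in X_n,\ n\ge0\}}\subset\overline{\cB} .
\]
Sets of the form $\{v\in D(A):\|Av\|_2\le C\}$ are closed in $L^2$, and $\cA(v,v)=(Av,v)$ on $D(A)$. This gives (i). Property (ii) follows from the continuity of $\cT(t)$.

To prove (iii), fix $n$. If $k\ge n$ or $t\ge n\tau$, then $\cT(t)X_k\subset\cT(t+k\tau)\cB\subset\cB_n$. Therefore
\[
\cE\subset\overline{\cB_n}\cup\{\cT(t)x:\ 0\le t\le n\tau,\ x\in X_k,\ k<n\} .
\]
The last set consists of at most $nM^n$ compact arcs. Cut each of them into $n2^n$ pieces of duration $\tau2^{-n}$. By \eqref{lip} and Lemma \ref{cover}, $\cE$ is covered by at most $(1+n^2)(2M)^n$ sets of diameter at most $C2^{-n}$. Thus the closed set $\cE$ is compact, and its fractal dimension is at most $1+\log_2M$.

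To prove (iv), let $\beta=(\ln2)/\tau$ and $t_0=\|u_0\|_2^2+2$. For $t\ge t_0$, put $n=\lfloor(t-t_0)/\tau\rfloor$. Then $\cT(t)u_0\in\cB_n$ by \eqref{entry}. Since $X_n\subset\cE$,
\[
\dist_\infty(\cT(t)u_0,\cE)\le2R\,2^{-n}\le4Re^{\beta t_0}e^{-\beta t} .
\]
For $t\le t_0$, the distance is at most $R+e^{\lambda_1t_0}(\|u_0\|_\infty+ct_0)$ by \eqref{size}. As $t_0\le|\Omega|\,\|u_0\|_\infty^2+2$, this proves (iv).

Finally, assume (H2) and (H3). On $\cE$ we have $\cS(t)=\cT(t)$. For $0<t\le1$, estimates \eqref{size} and \eqref{ultra} give
\[
\|\cS(t)u_0\|_\infty\le C(1+t^{-\gamma}\|u_0\|_2),\qquad\|\cS(t)u_0\|_2\le C(1+\|u_0\|_2).
\]
For $t\ge1$, apply (iv) to $\cS(t)u_0=\cT(t-1)\cS(1)u_0$. After enlarging $Q$, we obtain (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The argument is the classical one (cf.\ \cite[Chapter 10]{Ro}). Being bounded in $D(A)$, the set $\cB$ is precompact in $L^2$. By \eqref{diff} and \eqref{ultra}, $K=\overline{\cT(1)\cB}$ is compact in $L^\infty$. It is semi-invariant and absorbs bounded sets, for $\cT$ and, under (H2) and (H3), for $\cS$. The compact sets $\cT(t)K$ decrease, so they converge in the Hausdorff metric to $\cG=\bigcap_{t\ge0}\cT(t)K$. Hence $\cG$ is invariant and attracts bounded sets. Invariance and (iv) give $\cG\subset\cE$.

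For $u,v\in D(A)$ in a bounded subset of $L^\infty$, Taylor's formula gives
\[
\cL(u)-\cL(v)=\bigl(u-v,\ \tfrac12(Au+Av)+f(v)\bigr)+O(\|u-v\|_2^2).
\]
Thus $\cL$ is continuous on $\cG$, and by \eqref{reg} it is locally Lipschitz along strong solutions for $t>0$. Along such a solution $Au$ is locally bounded in $L^2$, hence weakly continuous. So $\frac{d}{dt}\cL(u)=(u',Au+f(u))=-\|u'\|_2^2$ a.e.

Every point of $\cG$ lies on a complete orbit $u$ in $\cG$. The bounded monotone function $\cL(u(t))$ has a limit as $t\to-\infty$. Hence $\cL$ is constant on the set of limit points of $u$ at $-\infty$. This set is semi-invariant, so it consists of equilibria, and by compactness $u(t)$ approaches $\cN$. Conversely, $\cN\subset\cG$ is bounded, so a complete orbit $u$ that approaches $\cN$ is bounded near $-\infty$. Letting $t\to\infty$ in $u(s)=\cT(t)u(s-t)$, or in the same identity for $\cS$, gives $u(s)\in\cG$ for all $s$.
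\end{proof}

\section{Summary}\label{sum}

We have obtained both exponential attractors of \cite{GW} from one construction, with dimension at most $1+\log_2M$. Here $M$ is a covering number of the linear operator $P_\tau$, and the nonlinearity enters only through $\tau$. We have not tried to optimize this bound.

The construction uses the boundary only through two facts: $\cA$ is a symmetric Dirichlet form on a space of finite measure, and it satisfies \eqref{sob}. The kernel in \eqref{form} may therefore be any nonnegative symmetric Borel function, as long as (H0) holds. Likewise, it makes no difference to the proof whether the double integral is taken over $\Gamma_\mu\times\Gamma_\mu$ or over $\partial\Omega\times\partial\Omega$; both appear in \cite{GW}. On the other hand, Lemma \ref{dom} is a scalar statement, and we make no claim about general systems.

\section{Appendix}

For completeness, we prove the two known facts used to identify the operator and the weak solutions. For the first, see \cite{AW} and \cite[Theorems 4.4 and 5.2]{W}.

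\begin{lemma}\label{closable}
Under {\rm(H0)}, the natural map $V\to L^2$ is injective.
\end{lemma}

\begin{proof}
Let $(u_n)\subset W$ be a Cauchy sequence for $\|\cdot\|_V$ with $u_n\to0$ in $L^2$. Then $u_n\to0$ in $W^{1,2}(\Omega)$. Passing to a subsequence, we may assume that $a=\sum\|u_n\|_{W^{1,2}(\Omega)}<\infty$. Let $h=\sum|u_n|$ on $\overline\Omega$. For $k>0$ the set $\{h>k\}$ is relatively open, and the function $h/k$ shows that its relative capacity is at most $a^2/k^2$. Thus $\{h=\infty\}$ has relative capacity zero, and $u_n\to0$ $\mu$-a.e.\ on $\Gamma_\mu$. On the rest of $\partial\Omega$ each $u_n$ vanishes, being continuous and square integrable for $\mu$. Fatou's lemma in the boundary integrals now gives $\|u_n\|_V\le\liminf_m\|u_n-u_m\|_V$, and the right-hand side tends to zero as $n\to\infty$.
\end{proof}

\begin{lemma}\label{unique}
Under {\rm(H2)} and {\rm(H3)}, two weak solutions $u,v$ with $u(0)=v(0)$ coincide.
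\end{lemma}

\begin{proof}
Put $w=u-v$, $w_j=(w,e_j)$ and $g=f(v)-f(u)\in L^{p'}((0,T)\times\Omega)$. Testing with $e_j$ gives $w_j'+\lambda_jw_j=(g,e_j)$, so
\[
\frac12w_j(t)^2\le\int_0^t(g,w_je_j)\,ds .
\]
Multiply by $e^{-\varepsilon\lambda_j}$ and sum over $j$. By \eqref{ultra}, the partial sums of $\sum e^{-\varepsilon\lambda_j}w_j(s)e_j$ are uniformly bounded in $L^\infty$ and converge there to $P_\varepsilon w(s)$. Hence
\[
\frac12(P_\varepsilon w(t),w(t))\le\int_0^t(g,P_\varepsilon w)\,ds .
\]
As $\varepsilon\downarrow0$, we have $P_\varepsilon w\to w$ in $L^p((0,T)\times\Omega)$. With (H3), this gives
\[
\frac12\|w(t)\|_2^2\le\int_0^t(g,w)\,ds\le\ell\int_0^t\|w\|_2^2\,ds,
\]
and $w=0$ by Gronwall's inequality.
\end{proof}

\end{document}
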